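\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact*}{Fact}

\newcommand{\CM}{\mathrm{CM}}
\newcommand{\AC}{\text{$\Sigma^1_1$-$\mathrm{AC}$}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\ind}[1]{\ulcorner #1 \urcorner}
\newcommand{\defiff}{\ :\Leftrightarrow\ }

\title{An ordinal analysis of $\CM$ without partial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{wang}, Shuwei Wang interpreted Weaver's intuitionistic third-order arithmetic $\CM$ in the classical theory $\AC$, using a partial combinatory algebra of $\Sigma^1_1$ functions. We give a simpler proof in which no such algebra is constructed. A realiser is a $\Sigma^1_1$ class of numbers, and to apply it is to take one of its columns. Application is then always defined, induction and dependent choice are realised by primitive recursion on indices, and $\Sigma^1_1$ choice is used just once.
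\end{abstract}

\tableofcontents

\section{Introduction}

The theory $\CM$ was designed by Weaver \cite{weaver} as a foundation for mathematics in which quantification over numbers is classical, while quantification over sets is intuitionistic. It has variables $n, m, \ldots$ for numbers, $X, Y, \ldots$ for sets of numbers, and $\mathbf{X}, \mathbf{Y}, \ldots$ for sets of such sets. We use the formulation in \cite[\S 2.1]{wang}, which has membership symbols $\in_1, \in_2$ and an extra relation symbol $\prec$. The logic is three-sorted intuitionistic logic, and the axioms are:
\begin{enumerate}
\item[(1)] the usual quantifier-free axioms for zero, successor, addition and multiplication;
\item[(2)] induction,
\[\varphi(0) \land \forall n\,(\varphi(n) \to \varphi(n+1)) \to \forall n\,\varphi(n);\]
\item[(3)] dependent choice,
\[\forall n\,\forall X\,\exists Y\,\varphi(n,X,Y) \to \forall X\,\exists Z\,\bigl((Z)_0 = X \land \forall n\,\varphi(n,(Z)_n,(Z)_{n+1})\bigr);\]
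\item[(4)] decidable comprehension, for $x$ of order $k \in \{1,2\}$ and $z$ of order $k+1$ not free in $\varphi$,
\[\forall x\,(\varphi(x) \lor \neg\varphi(x)) \to \exists z\,\forall x\,(x \in_k z \leftrightarrow \varphi(x));\]
\item[$(5')$] excluded middle for $n = m$, $n \in_1 X$ and $X \in_2 \mathbf{X}$;
\item[$(5'')$] numerical omniscience,
\[\forall n\,(\varphi(n) \lor \psi(n)) \to \forall n\,\varphi(n) \lor \exists n\,\psi(n);\]
\item[(6)] excluded middle for $X \prec Y$;
\item[(7)] $X = Y \to (X \in_2 \mathbf{X} \leftrightarrow Y \in_2 \mathbf{X})$;
\item[(8)] $X = X' \land Y = Y' \to (X \prec Y \leftrightarrow X' \prec Y')$.
\end{enumerate}
In the schemes, $\varphi$ and $\psi$ are arbitrary formulae and may have parameters of every order.

Let $\AC$ be the classical theory consisting of $\mathrm{ACA}_0$, induction for all second-order formulae, and the scheme $\forall n\,\exists X\,\theta(n,X) \to \exists Z\,\forall n\,\theta(n,(Z)_n)$ for $\Sigma^1_1$ formulae $\theta$. Our purpose is to reprove the main theorem of \cite{wang}.

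\begin{theorem}[Wang]
\label{thm:main}
$\CM$ is interpretable in $\AC$.
\end{theorem}

As in \cite{wang}, the interpretation is by realisability: each theorem of $\CM$ provably has a realiser, and $0 = 1$ provably has none. The precise statement is Theorem~\ref{thm:sound}.

Earlier treatments of omniscience first set up a notion of computation. Rathjen \cite{rathjen} used recursion in a type-two functional to realise constructive set theory with dependent choice and the limited principle of omniscience, over the stronger theory of bar induction. For the related finite-type systems of Coquand and Palmgren \cite{cp}, Feferman used a functional interpretation together with his analysis of the non-constructive $\mu$-operator; see \cite{kohlenbach}. Wang regards a $\Sigma^1_1$ relation as a partial function, convergent where it has exactly one value. The proof in \cite[\S\S 2.2--2.3]{wang} then establishes a parameter theorem, constructs the combinators of a partial combinatory algebra to obtain $\lambda$-abstraction, and proves a recursion lemma for these partial functions.

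All of this serves to compute the \emph{number} that realises a formula. Our observation is that this number is not needed. If the realiser is a $\Sigma^1_1$ class, we only need some index for it, and an index can be written down without evaluating anything. A function is represented by the class whose columns are its values. Abstraction and application become one-line definitions, and primitive recursion replaces the recursion lemma. There are no combinators and no convergence conditions. Sets are classes too, so realisability respects their extensional equality by definition.

We keep from Wang the use of a universal $\Sigma^1_1$ formula, the representation of higher-order objects by extensional two-valued functions, and the least-witness treatment of $(5'')$, which is also in \cite{rathjen}. The realisability clauses follow Kleene's pattern \cite{kleene}. A total application on sets of numbers is familiar from the graph model \cite{scott}, although the operation here is different: taking a column is closer to pushing an argument onto a stack in Krivine's realisability \cite{krivine}.

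Theorem~\ref{thm:main} is proved in Sections~\ref{sec:classes} and~\ref{sec:real}, where the only result quoted is the existence of a universal $\Sigma^1_1$ formula. Section~\ref{sec:ordinal} deduces $\Pi^1_2$ conservation and the ordinal of $\CM$. We do not treat the extensions by a global well-ordering that are also studied in \cite{wang}.

\section{An ordinal analysis of \texorpdfstring{$\CM$}{CM}}

\subsection{The language of \texorpdfstring{$\CM$}{CM}}
\label{sec:language}

We write $\bot$ for $0 = 1$ and $\neg\varphi$ for $\varphi \to \bot$. Equality is primitive for numbers; at higher orders it abbreviates having the same members. Pairs are coded by the bijection $\tuple{n,m} = (n+m)(n+m+1)/2 + n$, and $(Z)_n = X$ abbreviates
\[\forall m\,\forall j\,\bigl(2j = (n+m)(n+m+1) + 2n \to (j \in_1 Z \leftrightarrow m \in_1 X)\bigr).\]
Following \cite{wang}, the formula $\varphi(n,(Z)_n,(Z)_{n+1})$ in (3) stands for
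\[\exists X'\,\exists Y'\,\bigl(((Z)_n = X' \land (Z)_{n+1} = Y') \land \varphi(n,X',Y')\bigr).\]
A formula is \emph{negative} if it contains neither $\lor$ nor $\exists$. The equations just defined are negative, as are the axioms (1), (7) and (8).

\subsection{\texorpdfstring{$\Sigma^1_1$}{Sigma(1,1)} classes}
\label{sec:classes}

From now on we reason in $\AC$. Up to provable equivalence, $\Sigma^1_1$ formulae are closed under $\land$, $\lor$, $\exists n$ and substitution of primitive recursive functions. By the choice scheme they are also closed under $\forall n$. We use Kleene's enumeration theorem, which results from the normal form \cite[V.1.4]{simpson} and a universal $\Pi^0_1$ formula.

\begin{fact*}
There is a $\Sigma^1_1$ formula $U(e,p,y)$ such that, for every $\Sigma^1_1$ formula $\theta(p,y)$ with no other free variables, there is a numeral $e$ with $\mathrm{ACA}_0 \vdash \theta(p,y) \leftrightarrow U(e,p,y)$. The same holds with one free set variable added to both $U$ and $\theta$.
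\end{fact*}

By a \emph{class} we always mean an expression $\{y : \theta(y)\}$, where $\theta$ is $\Sigma^1_1$ and has only number parameters. Classes need not exist as sets. Two classes are \emph{equal} if they have the same elements. Put
\[W_{\tuple{e,p}} = \{y : U(e,p,y)\},\]
and call $a$ an \emph{index} of $W_a$. Every class $A$ has an explicit index $\ind{A} = \tuple{e,p}$, where $p$ codes the tuple of its parameters and $e$ is the numeral given by the Fact. In particular, $\ind{A}$ is a primitive recursive function of the parameters.

The following operations produce classes from classes:
\begin{align*}
A[a] &= \{y : \tuple{a,y} \in A\}, & \Lambda a.\,B(a) &= \{\tuple{a,y} : y \in B(a)\},\\
(A,B) &= (\{0\} \times A) \cup (\{1\} \times B), & \textstyle\bigcup_{a \in A} B(a) &= \{y : \exists a\,(a \in A \land y \in B(a))\}.
\end{align*}
We call $A[a]$ the $a$th \emph{column} of $A$. Thus the $a$th column of $\Lambda a.\,B(a)$ is $B(a)$, and columns $0$ and $1$ of $(A,B)$ are $A$ and $B$. We write $A[a,b]$ for $A[a][b]$, and so on, and $a * B$ for $(\{a\},B)$.

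Classes can also be iterated. Given a class $B(n,e)$ and a starting value $d(0)$, the equation $d(n+1) = \ind{B}(n,d(n))$ defines a function $d$, primitive recursive in $n$, $d(0)$ and the remaining parameters, such that
\begin{equation}
W_{d(n+1)} = B(n,d(n)). \tag{I}\label{eq:iterate}
\end{equation}
Hence $W_{d(n)}$ is again a class, with $n$ among its parameters.

\subsection{Realisability of \texorpdfstring{$\CM$}{CM}}
\label{sec:real}

We first define a structure $\M$ for the language of $\CM$. The \emph{objects of order $1$} are the numbers, with their usual arithmetic, and each number is its own \emph{code}. For $k = 1,2$, an \emph{object of order $k+1$} is a class $C$ such that, whenever $a$ codes an object $x$ of order $k$, the column $C[a]$ is $\{0\}$ or $\{1\}$ and depends only on $x$. The codes of $C$ are all its indices. We let
\[x \in_k C \defiff C[a] = \{0\} \text{ for some (equivalently, every) code $a$ of $x$},\]
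and we let $\prec$ be empty. Write $a \in D_k$ for the formula saying that $a$ codes an object of order $k$, and $|a|$ for that object. So $|a|$ is $a$ when $k = 1$, and is $W_a$ otherwise.

Each order is inhabited, since $\Lambda a.\,\{1\}$ is an object of both orders $2$ and $3$. Two objects of order $2$ with the same $\in_1$-members have the same columns, so they are equal. Therefore $\M$ satisfies (1), (7) and (8).

For a class $A$ and a formula $\varphi$ with parameters in $\M$, define $A \Vdash \varphi$ as follows, where $k$ is the order of the variable $x$:
\begin{align*}
A \Vdash \varphi &\defiff \M \models \varphi \quad\text{for atomic $\varphi$},\\
A \Vdash \varphi \land \psi &\defiff A[0] \Vdash \varphi \ \land\ A[1] \Vdash \psi,\\
A \Vdash \varphi \lor \psi &\defiff (A[0] = \{0\} \land A[1] \Vdash \varphi) \lor (A[0] = \{1\} \land A[1] \Vdash \psi),\\
A \Vdash \varphi \to \psi &\defiff \forall e\,(W_e \Vdash \varphi \ \to\ A[e] \Vdash \psi),\\
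A \Vdash \forall x\,\varphi(x) &\defiff \forall a \in D_k\ A[a] \Vdash \varphi(|a|),\\
A \Vdash \exists x\,\varphi(x) &\defiff \exists a \in D_k\,\bigl(A[0] = \{a\} \land A[1] \Vdash \varphi(|a|)\bigr).
\end{align*}
For each $\varphi$ this is a formula of second-order arithmetic, so induction applies to it. It mentions $A$ and the higher-order parameters only through their elements, so each of them may be replaced by an equal class. We say that $\varphi$ \emph{has a realiser} if $\exists e\,(W_e \Vdash \varphi)$. Clearly $\bot$ has none, and $A \Vdash \neg\varphi$ holds exactly when $\varphi$ has none.

A formula $\varphi(\vec{x})$ is \emph{valid} if there is a class $A(\vec{a})$ for which $\AC$ proves that $A(\vec{a}) \Vdash \varphi(|\vec{a}|)$ for all codes $\vec{a}$ of the appropriate orders.

\begin{lemma}
\label{lem:logic}
Every intuitionistic consequence of valid formulae is valid.
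\end{lemma}

\begin{proof}
Consider a natural deduction of $\varphi$ from hypotheses $\gamma_1, \ldots, \gamma_r$, with free variables among $\vec{x}$. By recursion on the deduction we give a class, with parameters $\vec{a}, e_1, \ldots, e_r$, that realises $\varphi(|\vec{a}|)$ whenever $\vec{a}$ are codes and each $W_{e_i}$ realises $\gamma_i(|\vec{a}|)$.

The hypothesis $\gamma_i$ receives $W_{e_i}$. In the table, $A$ is the class for the first premise of a rule, which is the major premise in an elimination, and $B, B_0, B_1$ are the classes for the other premises. The parameter $e$ belongs to a discharged hypothesis and $a$ to an eigenvariable. The number $t$ is the code of the instantiating term, namely the value of a number term or the parameter belonging to a higher-order variable.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
 & \text{introduction} & \text{elimination}\\ \hline
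\land & (A,B) & A[0] \text{ or } A[1]\\
\to & \Lambda e.\,A(e) & A[\ind{B}]\\
\forall & \Lambda a.\,A(a) & A[t]\\
\lor & 0 * A \text{ or } 1 * A & \bigcup_{i \in A[0]} \bigl(B_0(e),B_1(e)\bigr)[i], \text{ with } e = \ind{A[1]}\\
\exists & t * A & \bigcup_{a \in A[0]} B(a,e), \text{ with } e = \ind{A[1]}
\end{array}
\]
Each entry is correct by the clause for its connective and the equation $W_{\ind{C}} = C$. In the last two eliminations $A[0]$ is a singleton, so the union has just one term. The rule for $\bot$ is vacuous, $\varnothing$ realises $n = n$, and substituting equal numbers leaves a realiser unchanged. If a variable is free in a premise but is absent from $\vec{x}$ and is not an eigenvariable, we give its parameter the code of a fixed object.

Finally, if the $\gamma_i$ are valid, substitute the indices of their realisers for the $e_i$.
\end{proof}

We turn to the axioms, leaving the parameters $\vec{a}$ implicit. For negative $\varphi$, an immediate induction gives
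\[A \Vdash \varphi \quad\Leftrightarrow\quad \M \models \varphi \qquad\text{for every class $A$}.\]
So $\varnothing$ realises (1), (7), (8), and every equation $(Z)_n = X$ that holds in $\M$. The axioms $(5')$ and (6) are realised by $(B,\varnothing)$, where $B$ is $\{0\}$ if the atom is true and $\{1\}$ if it is false. For $n = m$ this $B$ is arithmetically defined; for $|a| \in_k C$ it is $C[a]$; and for $X \prec Y$ it is $\{1\}$.

The four remaining schemes are implications. For each we put $F = W_f$ and write down a class, with parameter $f$, that realises the conclusion whenever $F$ realises the premise. Prefixing $\Lambda f$ then gives a realiser of the axiom.

\begin{proposition}
Every instance of induction \textup{(2)} is valid.
\end{proposition}

\begin{proof}
By \eqref{eq:iterate}, take $d$ with
\[d(0) = \ind{F[0]}, \qquad W_{d(n+1)} = F[1,n,d(n)].\]
We have $F[0] \Vdash \varphi(0)$ and $F[1,n] \Vdash \varphi(n) \to \varphi(n+1)$. By induction on $n$, therefore, $W_{d(n)} \Vdash \varphi(n)$. So $\Lambda n.\,W_{d(n)}$ realises $\forall n\,\varphi(n)$.
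\end{proof}

\begin{proposition}
Every instance of dependent choice \textup{(3)} is valid.
\end{proposition}

\begin{proof}
With a further parameter $c$, use \eqref{eq:iterate} to obtain $d$ with
\[d(0) = c, \qquad W_{d(n+1)} = \bigcup_{b \in F[n,d(n),0]} W_b.\]
If $d(n) \in D_2$, then $F[n,d(n)]$ realises $\exists Y\,\varphi(n,W_{d(n)},Y)$. The union then has a single term, which is the witness for $Y$. Hence $d(n+1) \in D_2$ and
\[F[n,d(n),1] \Vdash \varphi(n,W_{d(n)},W_{d(n+1)}).\]
For $c \in D_2$, induction shows that this holds for all $n$. The class $Z = \Lambda\tuple{n,m}.\,W_{d(n)}[m]$ is then an object of order $2$, and $\M \models (Z)_n = W_{d(n)}$ for every $n$. So the conclusion, read as in Section~\ref{sec:language}, is realised by
\[\Lambda c.\ \ind{Z} * \Bigl(\varnothing,\ \Lambda n.\ d(n) * \bigl(d(n+1) * (\varnothing, F[n,d(n),1])\bigr)\Bigr). \qedhere\]
\end{proof}

\begin{proposition}
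Every instance of decidable comprehension \textup{(4)} is valid.
\end{proposition}

\begin{proof}
Let $C = \Lambda a.\,F[a,0]$. For $a \in D_k$, either $C[a] = \{0\}$ and $F[a,1] \Vdash \varphi(|a|)$, or $C[a] = \{1\}$ and $\varphi(|a|)$ has no realiser. Whether $\varphi(|a|)$ has a realiser depends only on the object $|a|$. Thus $C$ is an object of order $k+1$, and $|a| \in_k C$ holds exactly when $\varphi(|a|)$ has a realiser, in which case $F[a,1]$ is one. The conclusion is therefore realised by
\[\ind{C} * \Lambda a.\,\bigl(\Lambda e.\,F[a,1],\ \varnothing\bigr). \qedhere\]
\end{proof}

\begin{proposition}
\label{prop:omniscience}
Every instance of numerical omniscience $(5'')$ is valid.
\end{proposition}

\begin{proof}
Let $A$ consist of those $y$ for which
\begin{align*}
&\bigl(\forall n\,(0 \in F[n,0]) \ \land\ y \in 0 * \Lambda n.\,F[n,1]\bigr)\\
&\quad\lor\ \exists n\,\bigl(1 \in F[n,0] \ \land\ \forall m < n\,(0 \in F[m,0]) \ \land\ y \in 1 * (n * F[n,1])\bigr).
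\end{align*}
This is a class, because the choice scheme makes $\Sigma^1_1$ closed under universal number quantifiers. Each $F[n,0]$ is $\{0\}$ or $\{1\}$. If all are $\{0\}$, then $A = 0 * \Lambda n.\,F[n,1]$, and $F[n,1] \Vdash \varphi(n)$ for every $n$. Otherwise $A = 1 * (n * F[n,1])$ for the least $n$ with $F[n,0] = \{1\}$, and $F[n,1] \Vdash \psi(n)$. In both cases $A$ realises the conclusion.
\end{proof}

All the axioms are valid, so Lemma~\ref{lem:logic} gives the following theorem, which completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:sound}
Every theorem of $\CM$ is valid. In particular, from a proof in $\CM$ of any third-order sentence $\varphi$ one effectively obtains a numeral $e$ and a proof in $\AC$ of $W_e \Vdash \varphi$.
\end{theorem}

\subsection{The ordinal of \texorpdfstring{$\CM$}{CM}}
\label{sec:ordinal}

To compare the strengths of the two theories, we check that the interpretation preserves the meaning of \emph{arithmetic} formulae, that is, those with number quantifiers only.

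\begin{lemma}[$\AC$]
\label{lem:arithmetic}
An arithmetic formula with parameters in $\M$ has a realiser if and only if it holds in $\M$.
\end{lemma}

\begin{proof}
We use induction on the formula. The clauses give everything directly, except that true implications and true universal formulae have realisers. If $\varphi \to \psi$ is true, then either $\varphi$ has no realiser and $\varnothing$ will do, or $\psi$ has a realiser $B$ and $\Lambda e.\,B$ will do. Suppose that $\forall n\,\varphi(n)$ is true. By $(5')$, $(5'')$ and (6), $\CM$ proves excluded middle for arithmetic formulae, so Theorem~\ref{thm:sound} supplies $F \Vdash \forall n\,(\varphi(n) \lor \neg\varphi(n))$. Each $\varphi(n)$ has a realiser, so $F$ always selects the left disjunct. Hence $\Lambda n.\,F[n,1] \Vdash \forall n\,\varphi(n)$.
\end{proof}

\begin{corollary}
\label{cor:conservation}
Every $\Pi^1_2$ sentence of second-order arithmetic provable in $\CM$ is provable in $\AC$.
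\end{corollary}

\begin{proof}
Suppose that $\CM \vdash \forall X\,\exists Y\,\theta(X,Y)$ with $\theta$ arithmetic. Working in $\AC$, fix a set $P$, and allow it as a parameter in $U$ and in all classes. The preceding proofs are unchanged. Now
\[C = \{\tuple{n,0} : n \in P\} \cup \{\tuple{n,1} : n \notin P\}\]
is an object of order $2$ whose $\in_1$-members are the elements of $P$. Theorem~\ref{thm:sound} and Lemma~\ref{lem:arithmetic} give an object $E$ of order $2$ with $\M \models \theta(C,E)$. The set $Q = \{n : 0 \in E[n]\} = \{n : 1 \notin E[n]\}$ exists by $\Delta^1_1$ comprehension, a consequence of $\AC$ \cite[\S VII.6]{simpson}, and $\theta(P,Q)$ holds.
\end{proof}

For the value of the ordinal we rely on the same known results as \cite[\S 2.4]{wang}: both $\AC$ and its intuitionistic version have proof-theoretic ordinal $\varphi_{\varepsilon_0}(0)$, by Friedman \cite{friedman} and Aczel \cite{aczel} respectively. The intuitionistic version is contained in $\CM$, where arithmetic comprehension follows from (4) and countable choice from (3). This gives the lower bound, and Corollary~\ref{cor:conservation} gives the upper bound.

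\begin{corollary}[Wang]
$|\CM| = \varphi_{\varepsilon_0}(0)$.
\end{corollary}

\section{A concluding remark on indices}

The column $A[\ind{B}]$ can change when $B$ is given another index, so application is not an operation on classes up to equality. The proof does not require it to be. The clause for implication asks for a correct result at \emph{every} index of a realiser, and so any index may be passed on to the next step. This is why \eqref{eq:iterate} suffices for induction and dependent choice, with no $\Sigma^1_1$ witnesses to collect along the way. In the proof of Theorem~\ref{thm:main}, the choice scheme is used only to see that the expression in Proposition~\ref{prop:omniscience} is a class. Every other step takes place in $\mathrm{ACA}_0$ with full induction.

\end{document}
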